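\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\eps{\varepsilon}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\CDI{\mathbf{CDI}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title{The $\Lambda$--Wright--Fisher model with many types and unbounded selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bah and Pardoux proved that a two--type $\Lambda$--Wright--Fisher population with constant selection fixates in finite time exactly when the $\Lambda$--coalescent comes down from infinity. We extend this dichotomy to finitely or countably many types, and to selection which may be unbounded and depend on the whole past. It holds for all $\Lambda$ if the fitness of a type of frequency $x$ is $O(\log(1/x))$, and both of its halves fail under any larger bound. For each $\Lambda$ which comes down from infinity we find, with the sharp constant, the advantage $\theta(x)$ which rare types need in order to prevent fixation. Under any fixed fraction of it, the fixation time has an exponential tail, uniformly in the number of types. If the fitnesses are $o(\theta)$, types are lost at the speed of the neutral coalescent. For finitely many types, an integral test decides the critical window.
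\end{abstract}

\section{Introduction}
We study how fast a population with $\Lambda$--reproduction loses its types, when selection may act very strongly on the rare ones. We start with what is known, and then present the model and the results.

Let $\Lambda$ be a finite nonzero measure on $[0,1)$ and $\nu(dp)=p^{-2}\Lambda(dp)$. In an integral $\int F(p)\nu(dp)$, an atom of $\Lambda$ at $0$ contributes $\Lambda(\{0\})\lim_{p\to0}p^{-2}F(p)$. Set
\begin{equation}
\psi(q)=\int(e^{-qp}-1+qp)\,\nu(dp),\qquad D(q)=\int_q^\infty\frac{dr}{\psi(r)} .
\end{equation}
The $\Lambda$--coalescent of Pitman \cite{Pi} and Sagitov \cite{Sa} comes down from infinity, which we write $\Lambda\in\CDI$, if and only if $D(1)<\infty$. This is Schweinsberg's criterion \cite{Sc}, in the form given by Bertoin and Le Gall \cite{BLG}. In that case Berestycki, Berestycki and Limic \cite{BBL} showed that the number of blocks at a small time $t$ is asymptotic to $D^{-1}(t)$.

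With two types, the frequency of one of them solves
\begin{equation}\label{sde}
dX_t=b(X_t)dt+\sqrt{\Lambda(\{0\})X_t(1-X_t)}\,dB_t+\int_{(0,1)^2}p({\bf1}_{u\le X_{t-}}-X_{t-})\bar M(dt,du,dp),
\end{equation}
where $B$ is a Brownian motion and $\bar M$ a compensated Poisson measure with intensity $dt\,du\,\nu(dp)$. Bah and Pardoux \cite{BP} obtain this equation, with $b(x)=-\alpha x(1-x)$, from a lookdown model. Their Theorem 4.3 says that $X$ reaches $\{0,1\}$ in finite time a.s.\ if $\Lambda\in\CDI$, and never does otherwise.

Later work has relied mostly on dual processes. Cordero, Hummel and Schertzer \cite{CHS} treat polynomial drifts. Gonz\'alez Casanova and Smadi \cite{GS} and Hummel \cite{Hu} treat finitely many types. Cordero, Hummel and V\'echambre \cite{CHV} describe the long time behaviour for smooth selection when $\int p\,\nu(dp)<\infty$. The work closest to ours is that of Foucart and Zhou \cite{FZ}, which builds on \cite{Fo}. They take two types and $b(x)=c(f(x)-x)$, with $f$ a generating function of possibly infinite mean. They show that such a selection can make a boundary inaccessible although $\Lambda\in\CDI$, and they find the critical constant under regular variation assumptions.

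Our model has in general no dual, and need not be Markov. Let $I$ be finite or countable. A \emph{population} is a family $X=(X^i)_{i\in I}$ of nonnegative adapted c\`adl\`ag processes with $\sum_iX^i_t=1$, together with progressively measurable \emph{fitnesses} $s^i$ such that $\int_0^tX^i_u|s^i_u|du<\infty$, which obeys the following two rules.
\begin{enumerate}
\item {\it Reproduction and selection.} For every $C^2$ function $\Psi$ of finitely many coordinates, $\Psi(X_t)-\int_0^t\LL_u\Psi(X_u)du$ is a local martingale, where
\begin{equation}\label{mp}
\LL_t\Psi(x)=\sum_ix_is^i_t\,\partial_i\Psi(x)+\int\sum_kx_k\big[\Psi((1-p)x+pe_k)-\Psi(x)\big]\nu(dp)
\end{equation}
and $e_k$ is the $k$th unit vector.
\item {\it No mutation.} Type $i$ is \emph{lost} at time $\zeta^i=\lim_{\eps\downarrow0}\inf\{t:X^i_t\le\eps\}$, and $X^i_t=0$ for $t\ge\zeta^i$.
\end{enumerate}
Let $N_t=\#\{i:X^i_t>0\}$ and $T_n=\inf\{t:N_t\le n\}$. The fixation time is $T=T_1$. We call \emph{envelope} a nonincreasing function $h:(0,1]\to[1,\infty)$. Our only assumptions on selection are bounds such as $s^i\le h(X^i)$, required at all times at which $X^i>0$. The model of \cite{BP} has two types and $|s^i|\le\alpha$. An unbounded example is the rare type advantage $s^i=h(X^i)-\sum_jX^jh(X^j)$.

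We prove four results.
\begin{itemize}
\item The dichotomy of \cite{BP} holds for all $\Lambda$ and all populations with $|s^i|\le h(X^i)$ if and only if $h(x)=O(\log(1/x))$ as $x\to0$ (Theorem \ref{log}).
\item For a given $\Lambda\in\CDI$, the critical advantage is
\begin{equation}\label{theta}
\theta(x)=\int\big[p-x\log(1+p/x)\big]\nu(dp).
\end{equation}
If $s^i\le\kappa\theta(X^i)+C$ with $\kappa<1$, then $T$ has an exponential tail, uniformly in $I$, in the initial state and in the selection. For $\kappa=1$, fixation may never occur (Theorem \ref{crit}).
\item If $\Lambda\in\CDI$, $|s^i|\le h(X^i)$ with $h=o(\theta)$, and all initial frequencies are $o(1/n)$, then $T_n/D(n)\to1$ (Theorem \ref{speed}).
\item For finitely many types, an integral test decides the case of an arbitrary envelope (Theorem \ref{test}). For infinitely many types we have no exact criterion in the window left between $\kappa\theta$ and $\theta$.
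\end{itemize}
No regularity of $\Lambda$ is assumed. For Kingman's coalescent $\theta(x)=1/(2x)$. For the Beta$(2-a,a)$ coalescent with $1<a<2$, $\theta(x)\sim x^{1-a}/(a(a-1))$, which agrees with the constant of \cite{FZ}.

The proofs use test functions. Power functions play a similar role for nonlinear branching processes in \cite{LYZ}, and writing the jump part of the generator as an average of derivatives is an idea of Griffiths \cite{Gr}. Uniformity in the number of types comes from combining one--dimensional estimates with the constraint $\sum_iX^i=1$. Section 2 collects the tools, section 3 deals with fixation, section 4 with the speed, and section 5 with the critical window.

We write $|\Lambda|$ for the mass of $\Lambda$, and $C$ for constants which may change from line to line. Types which are absent at time $0$ are not counted as lost.

\section{The generator, test functions}
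\subsection{Some functions attached to $\Lambda$}
The function $\Phi(q)=\psi(q)/q=\int\nu(dp)\int_0^p(1-e^{-qu})du$ is increasing and concave, with $\Phi(0)=0$, and
\begin{equation}\label{Phi}
e^{-1}\int\min(p,qp^2)\,\nu(dp)\le\Phi(q)\le\int\min(p,qp^2)\,\nu(dp).
\end{equation}
By Fubini's theorem and an integration by parts,
\begin{equation}\label{lap}
\theta(x)=\int_0^\infty xe^{-qx}\Phi(q)\,dq=\int_0^\infty e^{-qx}\Phi'(q)\,dq .
\end{equation}

\begin{lemma}\label{basic}
The function $\theta$ is decreasing, $x\theta(x)$ is nondecreasing, and $\frac12\Phi(1/x)\le\theta(x)\le\Phi(1/x)$. If $\Lambda\in\CDI$, then $\Phi(q)/\log q\to\infty$ as $q\to\infty$, $D(q)\ge1/\Phi(q)$, and $D(q)\le\lambda D(\lambda q)$ for $\lambda\ge1$.
\end{lemma}
\begin{proof}
We have $\theta(x)=\int_0^\infty e^{-r}\Phi(r/x)dr$, and $\Phi(q)/q$ is nonincreasing. This gives the monotonicity statements. The two bounds follow from $\Phi(r/x)\ge(r\wedge1)\Phi(1/x)$ and from Jensen's inequality. Next, $\log q/(2\Phi(q))\le D(\sqrt q)\to0$. The last two claims follow from $\Phi(\lambda r)\le\lambda\Phi(r)$.
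\end{proof}

\subsection{The frequency of one type}
On a function $f$ of the single coordinate $x=x_i$, with $s=s^i_t$, the operator \eqref{mp} reads $\LL f=xsf'+xL_+f+(1-x)L_-f$, where
\begin{align*}
L_+f(x)&=\int\big[f(x+p(1-x))-f(x)-p(1-x)f'(x)\big]\nu(dp),\\
L_-f(x)&=\int\big[f(x-px)-f(x)+pxf'(x)\big]\nu(dp).
\end{align*}
If $f$ is concave, then $L_-f\le0$. Splitting the integral at $p=1/2$, we also see that
\begin{equation}\label{minus}
f'\le0,\quad 0\le f\le2,\quad x^2f''\le C\quad\Longrightarrow\quad L_-f\le(2C+8)|\Lambda| .
\end{equation}
We have $L_+f=(1-x)Af'$, with
$$Ag(x)=\int\nu(dp)\int_0^p\big[g(x+u(1-x))-g(x)\big]du .$$
For $g>0$ put $R[g]=-(1-x)Ag/g$. When $f'>0$, we thus obtain
\begin{equation}\label{gen}
\LL f=xf'\,\big(s-R[f']\big)+(1-x)L_-f .
\end{equation}

\begin{lemma}\label{R}
Let $g,g_1,g_2$ be positive $C^1$ functions on $(0,1]$.
\begin{enumerate}
\item[(a)] If $g_1/g_2$ is nonincreasing, then $R[g_1]\ge R[g_2]$. If $0<\beta<1$, then $R[g^\beta]\ge\beta R[g]$.
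\item[(b)] If $g_1$ and $g_2$ are nonincreasing, then $R[g_1/g_2]\le2R[g_1]-R[g_2]$.
\item[(c)] $(1-x)^2\Phi(q)\le R[e^{-qx}]\le\Phi(q)$ and $(1-x)^2\theta\le R[1/x]\le\theta$.
\item[(d)] For every constant $y>0$, $R[y+\theta]\ge(1-x)^2\theta^2/(2(y+\theta))$.
\end{enumerate}
\end{lemma}
\begin{proof}
$R[g](x)$ is an integral of $1-g(x')/g(x)$ over points $x'\ge x$. So (a) follows from monotonicity and from $1-r^\beta\ge\beta(1-r)$. For (b), note that for $r_1,r_2\in(0,1]$,
$$1-r_1/r_2\le1-r_1(2-r_2)\le2(1-r_1)-(1-r_2).$$
Next, $R[e^{-qx}]=(1-x)\Phi(q(1-x))$, which gives the first part of (c). Since $gR[g]$ is linear in $g$, the second part follows from $1/x=\int_0^\infty e^{-qx}dq$ and \eqref{lap}. In the same way,
$$\frac{(y+\theta)R[y+\theta]}{(1-x)^2}\ge\int_0^\infty e^{-qx}\Phi\Phi'\,dq=\frac12\int_0^\infty xe^{-qx}\Phi^2\,dq\ge\frac{\theta^2}2 .\qedhere$$
\end{proof}

We shall use functions $f(t,x)$ which are continuous up to $x=0$, with $f(t,0)$ constant, but of class $C^{1,2}$ only for $x>0$. Rule 1 applies to them until $X^i$ enters $[0,\eps]$. Indeed $\nu([1/2,1))<\infty$, and $f$ is a uniform limit of $C^{1,2}$ functions which agree with it for $x\ge\eps/2$. Now let $\eps\to0$. If $\tau$ is a bounded stopping time and $(\partial_t+\LL)f(t,X^i_t)\le g_t$ before $\tau\wedge\zeta^i$, with $g$ bounded above, we get
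\begin{equation}\label{dynkin}
\E f(\tau,X^i_\tau)\le\E f(0,X^i_0)+\E\int_0^{\tau\wedge\zeta^i}g_t\,dt .
\end{equation}
Initial states may be random. A population restarted at a finite stopping time, and conditioned on an event known at that time, is again a population. Hence all our estimates have conditional versions.

\begin{lemma}\label{noloss}
Let $G_j\in C^2[0,1]$ vanish on $[\delta_j,1]$, where $\delta_j\to0$, and satisfy $0\le G_j\le2$ and $G_j(0)\ge1$. If $\LL G_j(X^i_t)\le C$ for all $j$ and $t<\zeta^i$, then a.s.\ type $i$ is never lost.
\end{lemma}
\begin{proof}
We may assume $X_0^i>0$. For fixed $x>0$ and $j$ large, $\LL G_j(x)\le2\nu([1-\delta_j/x,1))$, which tends to $0$. By \eqref{dynkin} and dominated convergence,
$$\P(\zeta^i\le t)\le\E G_j(X^i_0)+\E\int_0^{t\wedge\zeta^i}(\LL G_j(X^i_u))^+du\longrightarrow0 .\qedhere$$
\end{proof}

Fix a nonincreasing $C^2$ function $\omega$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\omega_q(x)=\omega(qx)$. By \eqref{Phi} and \eqref{minus}, uniformly in $q$,
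\begin{equation}\label{bump}
L_+\omega_q(x)\le C\psi(q){\bf1}_{qx\le2},\qquad L_-\omega_q\le C .
\end{equation}

\subsection{Examples with two types}\label{ex}
If $b$ is Lipschitz on $[0,1]$ and vanishes at $0$ and $1$, then \eqref{sde} has a unique strong solution, see \cite{DL}. Suppose only that $b$ is bounded and locally Lipschitz on $(0,1)$. Localization gives a solution up to the exit time from $(0,1)$. As the coefficients are bounded, it has a limit in $\{0,1\}$ at that time if the latter is finite, and we stop it there. Then $(X,1-X)$ is a population, with $s^1=b(X)/X$ and $s^2=-b(X)/(1-X)$ before $T$, and $s^i=0$ afterwards.

Given an envelope $h$, put $\tilde h(x)=\min\big(x^{-1/2},\int_1^2h(rx\wedge1)dr\big)$. This is a locally Lipschitz envelope, and
\begin{equation}\label{tilde}
\min\big(x^{-1/2},h(2x\wedge1)\big)\le\tilde h(x)\le h(x).
\end{equation}
Let $a(x)$ be $x\tilde h(x)$ times a Lipschitz cutoff with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/3,1]$. The \emph{harmful} population has drift $b(x)=-a(x)$, and the \emph{protective} one has drift $b(x)=a(x)-a(1-x)$. Both start from $X_0=1/8$. Both satisfy $|s^i|\le h(X^i)$, because $\sqrt x/(1-x)\le1$ for $x\le1/3$.

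\section{Fixation and non--fixation}
\subsection{The critical advantage of rare types}
\begin{theorem}\label{crit}
\begin{enumerate}
\item[(i)] Let $\Lambda\in\CDI$, $0\le\kappa<1$ and $C_0\ge1$. There are constants $C,n_0$, depending only on $\Lambda,\kappa,C_0$, such that every population with $s^i\le\kappa\theta(X^i)+C_0$ for all $i$ satisfies
$$\E N_{CD(n)}\le3n\quad\text{for all real }n\ge n_0,\qquad\P(T>t)\le Ce^{-t/C}\quad\text{for all }t\ge0 .$$
\item[(ii)] For any $\Lambda$, a type with $s^i\ge\theta(X^i)-C_0$ is a.s.\ never lost. There is a two--type population with $s^i-\theta(X^i)$ bounded and $T=\infty$ a.s.
\end{enumerate}
\end{theorem}

The following lemma takes care of the last few types.

\begin{lemma}\label{sweep}
Suppose that $s^i\le h(X^i)$ for an envelope $h$. Suppose that there are $r>0$ and a nondecreasing function $\varrho$ with $\varrho(0+)=0$ such that $\P(X^i_{\tau+r}>0\mid\F_\tau)\le\varrho(X^i_\tau)$ for all $i$ and all finite stopping times $\tau$. Then for each $m\ge2$ there are $t_0,c>0$, depending only on $\Lambda,h,r,\varrho,m$, such that $\P(T\le t_0)\ge c$ whenever $N_0\le m$.
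\end{lemma}
\begin{proof}
By conditioning, we may fix the set of types present at time $0$, and a type $k$ with $X^k_0\ge1/m$. Choose $\eps\le1/(8m^2)$ with $m\varrho(3\eps)\le1/2$. Let $\chi$ be a convex $C^2$ function, equal to $0$ on $[0,\eps]$ and to $x-2\eps$ on $[3\eps,1]$. Put $Y=\sum_{i\ne k}\chi(X^i)$, so that $Y_0\le1-1/m$. Let $\tau$ be the first time at which $Y\notin(\eps,1-1/(2m))$.

The drift of $Y$ is at most $C_1=m(h(\eps)+|\Lambda|\,\|\chi''\|_\infty)$. Before $\tau$ we have $X^k\ge1-Y-2m\eps\ge1/(4m)$. By convexity, an event of size $p$ with parent of type $k$ lowers $Y$ by at least $pY$. Now $e^z-1-z$ is nonnegative, and at least $z^2/2$ for $z\ge0$. Hence before $\tau$, for a large enough constant $\lambda$,
$$\LL e^{-\lambda Y}\ge e^{-\lambda Y}\Big(-\lambda C_1+\frac{\lambda^2\eps^2|\Lambda|}{8m}\Big)\ge e^{-\lambda}.$$
It follows that $\E\tau\le e^\lambda$, and that
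$$\P(Y_\tau\le\eps)\ge e^{-\lambda(1-1/m)}-e^{-\lambda(1-1/(2m))}=:4c .$$
On $\{Y_\tau\le\eps\}$ all types other than $k$ have frequency at most $3\eps$. With conditional probability at least $1/2$, they are all lost by time $\tau+r$. We may take $t_0=e^\lambda/(2c)+r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
(i) Take $\beta\in(\kappa,1)$, $\gamma=1-\beta$ and $f(x)=x^\gamma$. By \eqref{gen} and Lemma \ref{R},
$$\LL f\le\gamma x^\gamma\big(\kappa\theta+C_0-\beta(1-x)^2\theta\big).$$
Since $\theta(x)\ge\Phi(1/x)/2\to\infty$ as $x\to0$, there are $c,x_0,C_1>0$ such that
\begin{equation}\label{power}
\LL f\le-c\,\Phi(1/x)x^\gamma\quad(x\le x_0),\qquad\LL f\le C_1x\quad(x>x_0).
\end{equation}
Choose $n_0\ge1/x_0$ with $c\Phi(n_0)n_0^\beta\ge C_1$, and let $n\ge n_0$.

{\sc Step 1}: {\it the mass leaves the very rare types.} For $q\ge n_0$ we have
$$\LL f\le-c\Phi(q)\big(x^\gamma-2q^\beta x\big)\quad\text{on }(0,1].$$
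For $x\le1/q$ this is clear from \eqref{power}, and for $x>1/q$ it follows from $x^\gamma\le q^\beta x$. Let $J\subset I$ be finite and $V(t)=\sum_{i\in J}\E f(X^i_t)$. We apply \eqref{dynkin} to $e^{c\Phi(q)t}f(x)$ and use $\sum_iX^i=1$. This gives
$$V(t+r)\le e^{-c\Phi(q)r}V(t)+2q^\beta .$$
So $V(t)\le3(2q)^\beta$ implies $V(t+r)\le3q^\beta$ for all $r\ge\log6/(c\Phi(q))$. We use this for $q=2^kn$, with $k$ going down to $0$ from a value so large that $3(2^{k+1}n)^\beta\ge\#J$. Note that
$$\sum_{k\ge0}\frac1{\Phi(2^kn)}\le\sum_{k\ge0}\frac2{\Phi(2^{k+1}n)}\le\frac{2D(n)}{\log2}.$$
Letting $J\uparrow I$, we obtain $\sum_i\E(X^i_t)^\gamma\le3n^\beta$ for $t\ge CD(n)$.

{\sc Step 2}: {\it rare types are lost.} Let $q(u)$ solve $\gamma q'=c\psi(q)$, $q(0)=n$. It explodes at time $r=\gamma D(n)/c$. Let $\tau$ be a finite stopping time. By \eqref{power}, $(q(u)X^i_{\tau+u})^\gamma$ is a supermartingale until it reaches $[1,\infty)$. If $X^i_{\tau+r}>0$, then $X^i$ is bounded away from $0$ on $[0,\tau+r]$, so this happens at some $u<r$. Therefore
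\begin{equation}\label{surv}
\P(X^i_{\tau+r}>0\mid\F_\tau)\le(nX^i_\tau)^\gamma .
\end{equation}
Summing over $i$ and using Step 1, we get $\E N_{CD(n)}\le3n^{\gamma+\beta}=3n$.

{\sc Step 3.} At time $CD(n_0)$ there are at most $6n_0$ types with probability at least $1/2$. By \eqref{surv} and Lemma \ref{sweep}, fixation occurs within a fixed time with a probability bounded below, whatever the initial state. Restarting the population at the multiples of that time gives the exponential tail.

(ii) Let again $f(x)=x^\gamma$, now with $\gamma\downarrow0$. By Lemma \ref{R}, $R[f']\le R[1/x]\le\theta$. Hence \eqref{gen} gives
$$\LL f\ge-\gamma C_0-\int\big[1-\gamma p-(1-p)^\gamma\big]\nu(dp),$$
and the right side tends to $0$ by dominated convergence. Thus $\E(X^i_t)^\gamma\ge\E(X^i_0)^\gamma-o(1)$, and in the limit $\P(X^i_t>0)\ge\P(X^i_0>0)$. For the example, take in section \ref{ex} a smooth $b$ on $(0,1)$ with $b(x)=x\theta(x)$ for $x\le1/3$ and $b(1-x)=-b(x)$. It is bounded by Lemma \ref{basic}.
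\end{proof}

\subsection{The critical disadvantage of rare types}
\begin{proposition}\label{lower}
Let $\Lambda$ be arbitrary, let $h$ be an envelope, and put $\mu_h(dq)=dq/(\psi(q)+qh(1/q))$ on $[1,\infty)$. If $\mu_h$ is infinite, a type with $s^i\ge-h(X^i)$ is a.s.\ never lost. If $\mu_h$ is finite, the harmful population fixates in finite time with positive probability.
\end{proposition}
\begin{proof}
In the first case let $G_j=\int_j^{j'}\omega_q\,\mu_h(dq)$, where $\mu_h([j,j'])=1$. By \eqref{bump}, $L_-G_j\le C$ and $xL_+G_j\le Cx\int_0^{2/x}dq=2C$. Moreover $\omega'(qx)=0$ unless $1/x\le q\le2/x$, and then $h(1/q)\ge h(x)$. Hence
$$xsG_j'(x)\le xh(x)\int_{1/x}^{2/x}\frac{q\|\omega'\|_\infty}{qh(1/q)}\,dq\le\|\omega'\|_\infty ,$$
and Lemma \ref{noloss} applies.

In the second case $\mu_{\tilde h}$ is finite too, by \eqref{tilde}. The function $f(x)=\int(1-e^{-qx})\mu_{\tilde h}(dq)$ is continuous, increasing and concave, with $f(0)=0$. For type $1$ and $x\le1/4$, Lemma \ref{R}(c) gives
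$$\LL f\le-x\int qe^{-qx}\big(\tilde h(x)+\tfrac12\Phi(q)\big)\mu_{\tilde h}(dq)\le-\frac x2\int_1^{1/x}e^{-qx}dq\le-\frac3{8e}.$$
So $X^1$ leaves $(0,1/4)$ in finite time. It does so upwards with probability at most $f(1/8)/f(1/4)<1$.
\end{proof}

\subsection{The logarithmic envelope}
We come to the exact range of validity of the dichotomy of \cite{BP}.

\begin{theorem}\label{log}
For an envelope $h$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $h(x)=O(\log(1/x))$ as $x\to0$.
\item[(b)] For every $\Lambda\in\CDI$, every population with $|s^i|\le h(X^i)$ for all $i$ fixates in finite time a.s.
\item[(c)] For every $\Lambda\notin\CDI$, every population with $|s^i|\le h(X^i)$ for all $i$ a.s.\ keeps all its types forever.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a). If $\Lambda\in\CDI$, then $h=o(\theta)$ by Lemma \ref{basic}, and Theorem \ref{crit} gives (b). For (c) we may take $h(x)=C\log(e/x)$. Suppose that $\mu_h$ is finite. The argument of Lemma \ref{basic}, applied to the increasing function $\Phi(q)+h(1/q)$, shows that its ratio to $\log q$ tends to infinity. Then $h(1/q)=o(\Phi(q))$, whence $D(1)<\infty$. So $\mu_h$ is infinite when $\Lambda\notin\CDI$, and Proposition \ref{lower} gives (c).

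Now assume that (a) fails. By \eqref{tilde}, there are integers $k_j\ge2$ such that
$$\tilde h(2^{-k_j})\ge j^4k_j,\qquad k_{j+1}>2j^2k_j\qquad(j\ge1).$$
Let $\ell_0=0$, and let the integers $\ell_j\in[2k_j,2j^2k_j]$ be as chosen below. Put $S_0=0$ and $S_k=\min(k^2,j^2k_j)$ for $\ell_{j-1}<k\le\ell_j$. This sequence is nondecreasing, and we define
$$\Lambda=\sum_{k\ge1}(S_k-S_{k-1})2^{-k}\delta_{2^{-k}} .$$
Then
\begin{equation}\label{Sk}
\int_{p\ge2^{-k}}p\,\nu(dp)=S_k,\qquad\Lambda([0,2^{-k}))\le\sum_{i>k}i^22^{-i}\le C2^{-k/2},
\end{equation}
and $\Phi(2^k)\ge S_k/e$ by \eqref{Phi}.

{\sc Case 1}: $\ell_j=2k_j$. We have $\sum_k1/S_k\le\sum_kk^{-2}+\sum_j2j^{-2}$, so $\Lambda\in\CDI$. Consider either type of the protective population, and $G_j=\omega_q$ with $q=2^{k_j+1}$. This function vanishes for $x\ge2^{-k_j}$, and for smaller $x$ we have $s\ge j^4k_j\ge S_{\ell_j}$. As $G_j$ is nonincreasing, the values $p\ge2^{-\ell_j}$ contribute at most $xS_{\ell_j}|G_j'|$ to $xL_+G_j$. This is cancelled by the selection term $xsG_j'$. By \eqref{Sk}, the other values of $p$ contribute at most $Cxq^22^{-k_j}\le C$. Together with \eqref{bump}, this gives $\LL G_j\le C$. By Lemma \ref{noloss}, $T=\infty$ a.s., and (b) fails.

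{\sc Case 2}: $\ell_j=2j^2k_j$. For $k=\ell_j/2$, \eqref{Phi} and \eqref{Sk} give $\Phi(2^k)\le S_{\ell_j}+C\le k+C$. So $\Lambda\notin\CDI$ by Lemma \ref{basic}. On the other hand, splitting each block $(\ell_{j-1},\ell_j]$ at $k_j$,
$$\sum_k\frac1{S_k+\tilde h(2^{-k})}\le\sum_k\frac1{k^2}+\sum_j\frac{k_j}{j^2k_j}+\sum_j\frac{\ell_j}{j^4k_j}<\infty .$$
Thus $\mu_h$ is finite, and (c) fails by Proposition \ref{lower}.
\end{proof}

\section{The speed at which types are lost}
In this section $\Lambda\in\CDI$, and $h$ is an envelope with $h(x)=o(\theta(x))$ as $x\to0$. The logarithmic envelope always qualifies. We show that selection has no first order effect on $T_n$.

\begin{theorem}\label{speed}
\begin{enumerate}
\item[(i)] For each $\eta>0$ there is $n_0=n_0(\Lambda,h,\eta)$ such that every population with $s^i\le h(X^i)$ for all $i$ satisfies $\E N_{(1+\eta)D(n)}\le n$ for all real $n\ge n_0$.
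\item[(ii)] For each $n$, take a population with $|s^i|\le h(X^i)$ for all $i$ and a deterministic initial state. If $n\max_iX^i_0\to0$ as $n\to\infty$, then
$$T_n/D(n)\longrightarrow1\quad\text{in }L^p,\text{ for every }p<\infty .$$
\end{enumerate}
\end{theorem}

\subsection{A weight for the rarest types}
In the neutral case one would use the test function $1-e^{-qx}$. We must modify it at those very small $x$ where $h(x)$ is not small compared with $\Phi(q)$.

Fix $0<\delta\le1/16$. For $y>0$ let $w(x)=1+\theta(x)/y$ and $F^\pm_y(x)=\int_0^xw(z)^{\pm\delta}dz$. Since $w\ge1$ is decreasing and $xw(x)$ is increasing,
\begin{equation}\label{F}
xw^\delta\le F^+_y\le\frac{xw^\delta}{1-\delta},\qquad\frac{xw^{-\delta}}{1+\delta}\le F^-_y\le x .
\end{equation}
There is $y_0=y_0(\Lambda,h,\delta)$ such that for $y\ge y_0$, on the whole of $(0,1]$,
\begin{equation}\label{w}
h\le\delta^3yw,\qquad R[w^\delta]\ge\delta y(w-2)/4 .
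\end{equation}
The first bound holds because $h=o(\theta)$. For the second, Lemma \ref{R} gives $R[w^\delta]\ge\delta y(1-x)^2(w-1)^2/(2w)$, and for large $y$ the inequality $w\ge2$ forces $(1-x)^2\ge1/2$. Distinguishing the cases $w\le\delta^{-2}$ and $w>\delta^{-2}$, we deduce that at each point
\begin{equation}\label{alt}
h\le\delta y\qquad\text{or}\qquad R[w^\delta]\ge h+2y .
\end{equation}
Define $\eps_\delta$ by $1+\eps_\delta=(16/\delta)^\delta/(1-\delta)$. It tends to $0$ with $\delta$.

\begin{lemma}\label{mom}
If $s^i\le h(X^i)$ for all $i$ and $y\ge y_0$, then $\sum_i\E F^+_y(X^i_{\delta/y})\le1+\eps_\delta$.
\end{lemma}
\begin{proof}
$F_y^+$ is concave, so \eqref{gen} and \eqref{w} give $\LL F^+_y\le\delta y\,xw^\delta(1/2-w/8)$. For finite $J\subset I$, let $V(t)=(1-\delta)\sum_{i\in J}\E F^+_y(X^i_t)$. Since $\sum_iX^i_t=1$, H\"older's inequality and \eqref{F} give
$$\sum_{i\in J}\E\big[X^i_t\,w(X^i_t)^{1+\delta};X_t^i>0\big]\ge V(t)^{1+1/\delta}.$$
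By \eqref{dynkin}, in the sense of measures,
$$dV\le\delta y\Big(\frac V2-\frac{1-\delta}8V^{1+1/\delta}\Big)dt .$$
The right side is at most $-\frac{\delta y}{16}V^{1+1/\delta}dt$ when $V^{1/\delta}\ge16$. Hence $V(t)^{1/\delta}\le\max(16,16/(yt))$. Take $t=\delta/y$ and let $J\uparrow I$.
\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Theorem \ref{speed}(i)]
Let $q(u)$ solve $q'=(1-\delta)(1-2\delta)\psi(q)$ with $q(0)=n$ large. It explodes at time $r=D(n)/((1-\delta)(1-2\delta))$. For $u<r$ put
$$y=\Phi(q(u)),\qquad G=q(u)F^+_y(x),\qquad U(u,x)=1-e^{-G}.$$
The function $U$ is concave in $x$, and $\partial_xU=qw^\delta e^{-G}$. Since $F^+_y$ decreases with $y$, \eqref{F} gives $\partial_uU\le(1-2\delta)y\,x\partial_xU$.

On $\{U<1-\delta\}$ we have $nx\le\log(1/\delta)$, hence $(1-x)^2\ge1-\delta$ if $n$ is large. As $\partial_xG\ge q$, Lemma \ref{R}(a),(c) shows that on this set
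$$R[\partial_xU]\ge\max\big(R[w^\delta],(1-\delta)y\big)\ge h+(1-2\delta)y ,$$
the last step by \eqref{alt}. So $(\partial_u+\LL)U\le0$ there.

Let $t_1=\delta/\Phi(n)\le\delta D(n)$. If $X^i_{t_1+r}>0$, then $U(u,X^i_{t_1+u})$ reaches $[1-\delta,1]$ at some $u<r$. Using $U(0,\cdot)\le nF^+_{\Phi(n)}$ and Lemma \ref{mom}, we get
$$\E N_{t_1+r}\le\frac1{1-\delta}\sum_i\E U(0,X^i_{t_1})\le\lambda n,\qquad\lambda=\frac{1+\eps_\delta}{1-\delta}.$$
Replace $n$ by $n/\lambda$, recall that $D(n/\lambda)\le\lambda D(n)$, and take $\delta$ small.
\end{proof}

\subsection{The lower bound}
\begin{lemma}\label{low}
Consider populations as in Theorem \ref{speed}(ii), along any sequence of real numbers $n\to\infty$ with $n\max_iX_0^i\to0$. For each $\eta\in(0,1)$, $\P(N_{(1-\eta)D(n)}\le n)\to0$.
\end{lemma}
\begin{proof}
Let $r=(1-\eta)D(n)$. By Lemma \ref{basic}, it suffices to show for each $\eta$ that $\P(N_r\le(1-\eta)n)\to0$. Take $\delta$ so small that $(1+\delta)^2(1-\eta)<1$. Then the solution of $q'=(1+\delta)^2\psi(q)$, $q(0)=n$, is finite on $[0,r]$. This time put
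$$y=\Phi(q(u)),\qquad G=q(u)F^-_y(x),\qquad U(u,x)=1-e^{-G},$$
and let again $t_1=\delta/\Phi(n)$.

{\sc Step 1}: {\it one type.} Since $F_y^-$ increases with $y$, \eqref{F} gives $\partial_uU\ge(1+\delta)y\,x\partial_xU$. As $\partial_xG\le q$, Lemma \ref{R} and \eqref{alt} give
$$R[\partial_xU]\le R[e^{-qx}/w^\delta]\le\min\big(y,2y-R[w^\delta]\big)\le(1+\delta)y-h .$$
Hence $(\partial_u+\LL)U\ge(1-x)L_-U$. The function $G$ is convex in $x$, and $x\partial_xG\le2G$. Therefore $x\partial_xU\le2U$ and $x^2\partial_x^2U\ge-4G^2e^{-G}\ge-8U$. Splitting the integral $L_-U$ at $p=1/2$, we conclude that
\begin{equation}\label{sub}
(\partial_u+\LL)U\ge-16|\Lambda|U,\qquad U(u,(1-p)x)\ge(1-2p)U(u,x).
\end{equation}

{\sc Step 2}: {\it all types together.} Let $J\subset I$ be finite and $0<\lambda\le1/2$. Put
$$\Psi=\prod_{i\in J}\big(1-\lambda U(u,x_i)\big),\qquad z=\lambda\sum_{i\in J}U(u,x_i),$$
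so that $\Psi\le e^{-z}$. An event of size $p$ with parent of type $k$ multiplies the $i$th factor by some $1+\rho_i$. Here $\rho_k\le0$, and $0\le\rho_i\le4p\lambda U(u,x_i)$ for $i\ne k$, by \eqref{sub}. Consequently
$$\Psi\Big[\prod_i(1+\rho_i)-1-\sum_i\rho_i\Big]\le\Psi\Big[\prod_{i\ne k}(1+\rho_i)-1-\sum_{i\ne k}\rho_i\Big]\le Cp^2 .$$
Indeed, the middle term is at most $8p^2z^2e^{-z/2}$ if $p\le1/8$, and it is always at most $1$. Using \eqref{sub} for the linear terms, we get
$$(\partial_u+\LL)\Psi\le32|\Lambda|ze^{-z}+C|\Lambda|\le C,$$
with a constant independent of $J$, $\lambda$ and $n$. We apply this from time $t_1$ on. To avoid the singularity at $0$, we freeze each factor when its coordinate enters $[0,\eps]$, and let $\eps\to0$. Letting then $J\uparrow I$ and using $N_r\ge N_{t_1+r}$, we obtain
\begin{equation}\label{prod}
\E(1-\lambda)^{N_r}\le\E e^{-\lambda n(1-\xi)}+Cr,\qquad\xi=1-\frac1n\sum_iU(0,X^i_{t_1})\in[0,1].
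\end{equation}

{\sc Step 3}: {\it $\xi$ is small.} Here $y=\Phi(n)$. From $1-e^{-G}\ge G(1-G\wedge1)$ and \eqref{F},
$$U(0,x)\ge nx\big[1-\delta-(w^\delta-1)-(nx\wedge1)\big].$$
Let $f(x)=nx^2/(1+nx)$, so that $x(nx\wedge1)\le2f(x)$. We have $0\le f'\le1\wedge2nx$ and $0\le f''\le2n\wedge x^{-1}$. Hence $L_+f\le ey$ by \eqref{Phi}, and $L_-f\le|\Lambda|x$. Also $hf'\le3\delta^3y$, by \eqref{w} and because $\theta(x)(1\wedge nx)\le y$. So $\LL f\le4yx$ for large $n$, and
$$\sum_i\E f(X^i_{t_1})\le n\max_iX^i_0+4\delta .$$
With Lemma \ref{mom}, this gives $\limsup_n\E\xi\le\eps_\delta+9\delta$.

Finally take $\lambda=K/n$ in \eqref{prod}. Since $e^{-K(1-\xi)}\le e^{-K}+\xi$ and $r\to0$, Markov's inequality yields
$$\limsup_n\P\big(N_r\le(1-\eta)n\big)\le e^{-\eta K}+e^K(\eps_\delta+9\delta).$$
Let $\delta\to0$, and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speed}(ii)]
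By Theorem \ref{crit} and Lemma \ref{basic}, $\P(T_n>CD(n))\le1/2$ for large $n$, whatever the initial state. By restarting, $T_n/D(n)$ has uniformly exponential tails. So convergence in probability suffices. In view of Lemma \ref{low}, it remains to show that $\pi_n=\P(N_{(1+\eps)D(n)}>n)\to0$ for each $\eps>0$.

Fix an integer $M$, and define $\lambda$ and $\eta$ by $\lambda^{2M}=1+\eps$ and $\lambda=(1+\eta)/(1-\eta)$. For $k\le2M$ define $n_k$ by $D(n_k)=\lambda^kD(n)$. Then $n_k\to\infty$ with $n$, and $n_k\le\lambda^{-k}n$ by Lemma \ref{basic}. Let $M\le k<2M$, and consider the time
$$(1+\eta)D(n_k)=(1-\eta)D(n_{k+1})\le(1+\eps)D(n).$$
At that time the number of types has mean at most $n_k$, by (i). It exceeds $n_{k+1}$ with probability $1-o(1)$, by Lemma \ref{low}, and it exceeds $n$ with probability at least $\pi_n$. Therefore
$$n_k-n_{k+1}\ge\pi_n(n-n_{k+1})-o(n)\ge\pi_nn(1-\lambda^{-M})-o(n).$$
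Summing over $k$ gives $M\big(1-(1+\eps)^{-1/2}\big)\limsup_n\pi_n\le1$, and $M$ is arbitrary.
\end{proof}

\section{The critical window}
Let $\Lambda\in\CDI$. Theorem \ref{crit} leaves open the envelopes for which $h/\theta$ approaches $1$ from below, or oscillates around $1$. For finitely many types we now decide all cases.

Write $x\oplus z=x+z-xz$. Let $\sigma$ be the subordinator with drift $\Lambda(\{0\})/2$ whose L\'evy measure is the image of $\nu((u,1))du$ under $u\mapsto-\log(1-u)$. The increasing process $Z^x_t=x\oplus(1-e^{-\sigma_t})$ has generator $A$. For $h,k\ge0$, define
$$K_hk(x)=\E\int_0^\infty\exp\Big(\int_0^th(Z^x_u)du\Big)k(Z^x_t)\,dt,\qquad \mathcal I_\delta(h)=\int_0^\delta K_hk_\delta(x)\,dx,$$
where $k_\delta(x)=x^{-1}{\bf1}_{x<\delta}$. For Kingman's coalescent $Z^x$ is deterministic, and $\mathcal I_\delta$ is Feller's double integral up to factors $1-x$. Related Volterra equations describe L\'evy processes with one--sided jumps and a level--dependent drift \cite{CPRY}. The difficulty here is that $X^i$ jumps in both directions.

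\begin{theorem}\label{test}
Let $\Lambda\in\CDI$, let $h$ be an envelope and $C_0\ge0$.
\begin{enumerate}
\item[(i)] Suppose that $\mathcal I_\delta(h)<\infty$ for some $\delta\in(0,1/4)$. Then $T$ has an exponential tail in every population with finitely many types and $s^i\le(1-X^i)h(X^i)+C_0$ for all $i$.
\item[(ii)] Otherwise, a type such that $s^i\ge(1-X^i)h(X^i)-C_0$ whenever $X^i\le1/4$ is a.s.\ never lost.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $\bar h,\bar k\in C^1[0,1]$ are nonnegative and nonincreasing, with $\bar k=0$ on $[\delta,1]$. Since $\Phi(\infty)=\infty$, the Laplace exponent of $\sigma$ is unbounded, so $\P(Z^0_t<\delta)$ decays faster than any exponential. We may therefore differentiate $g=K_{\bar h}\bar k$ under the integral. Thus $g$ is $C^1$, nonincreasing and zero on $[\delta,1]$, and the Markov property gives
\begin{equation}\label{FK}
Ag+\bar hg=-\bar k .
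\end{equation}

(i) The function $g_0=K_hk_\delta$ is nonincreasing and integrable. For small $\eps$, let $\bar h(y)=\int h((y-z)\vee\eps)\rho(z)dz$, with $\rho$ a smooth probability density supported in $(0,\eps/4)$. Then $\bar h\ge h$ on $[\eps,1]$, and $\bar h(x\oplus\frac\eps2)\le h(x)$ for $x\le1/2$. Choose $\bar k\le k_\delta$ as above, with equality on $[\eps,\delta/2]$. Since $Z^{x\oplus z}=Z^x\oplus z$, we have $g(x\oplus\frac\eps2)\le g_0(x)$. In particular $g(y)\le g_0(y/2)$ for $y\ge\eps$.

Let $f$ be a concave $C^2$ function with $f(0)=0$, $f'=g$ on $[\eps,1]$, and $f'\le g(\eps)+1$. Then
$$xf'(x)\le f(x)\le\bar f(x):=x+\int_0^xg_0(y/2)\,dy .$$
Choose $\delta_1\le\delta/2$, independent of $\eps$, with $C_0\bar f(\delta_1)\le1/4$. On $[\eps,\delta_1]$, \eqref{FK} gives
$$\LL f\le x(1-x)(\bar hg+Ag)+C_0xf'\le-1/2 .$$
Letting $\eps\to0$, we see that the exit time $\tau$ of $X^i$ from $(0,\delta_1)$ satisfies $\E\tau\le2\bar f(x)$ if $X^i_0\le x$. Moreover $\LL(1-\omega_{2/\delta_1})\le C$, so $\P(X^i_\tau\ge\delta_1)\le C\E\tau$ for $x\le\delta_1/2$. Hence type $i$ is still present at time $1$ with probability at most $C\bar f(x)$. Lemma \ref{sweep} applies, and restarting gives the exponential tail.

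(ii) We construct, for each $\delta<1/4$, a function as in Lemma \ref{noloss}. Put $\mathcal Mf=(1-x)hf'+L_+f$. The operators $(1-x)\partial_x$ and $L_+$ commute with the shifts $x\mapsto x\oplus z$. As $h$ is nonincreasing, it follows that
\begin{equation}\label{shift}
\mathcal M[f(\cdot\oplus z)](x)\le(\mathcal Mf)(x\oplus z)\qquad\text{if }f'\le0 .
\end{equation}

{\sc Step 1.} Let smooth $\bar h\le h$ and $\bar k\le k_\delta$ as above increase to $h$ and $k_\delta$ off a countable set. For almost every $x$, $Z^x$ spends no time in that set. Hence $\int g\to\mathcal I_\delta(h)=\infty$. Multiplying $\bar k$ by a constant smaller than $1$, we can arrange that $\int g=1$. Then $F(x)=\int_x^1g$ is $C^2$, convex and nonincreasing, with $F(0)=1$ and $F=0$ on $[\delta,1]$. By \eqref{FK}, $\mathcal MF\le1/x$.

{\sc Step 2.} We have no bound on $F''$, hence none on $L_-F$. We remedy this by an inf--convolution, a device borrowed from the theory of viscosity solutions \cite{CIL}. With $H(r)=r-r^2/4$, let
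$$G_z(y)=H(F(y))+12z^2/y^2,\qquad G(x)=\min_{0\le z\le1}G_z(x\oplus z).$$
Then $G$ is nonincreasing, $0\le G\le3/4$, and $G=0$ on $[\delta,1]$. At a minimizer $z$, with $y=x\oplus z$, we have $v:=z/y\le1/4$, hence $x/y\ge3/4$. In particular $G(0+)=3/4$.

We can also write $G=\min_yQ_y$, where
$$Q_y(x)=H(F(y))+12\Big(\frac{(y-x)^+}{y(1-x)}\Big)^2,$$
and the minimum is attained at some $y\ge x$. For $x\le1/2$ we have $|Q_y'|\le C/y$ and $Q_y''\le C/y^2$. So $G$ is locally semiconcave, and in the sense of distributions
\begin{equation}\label{semi}
|G'|\le C/x,\qquad G''\le C/x^2,
\end{equation}
with an absolute constant $C$.

{\sc Step 3.} We claim that $\mathcal MG_z(y)\le2/y$ at a minimizer. Now $\mathcal Mf(y)$ involves only the values of $f$ on $[y,1]$, and $\mathcal MF(y)\le1/y$. So it suffices to find $\beta\in[0,2]$ such that
\begin{equation}\label{touch}
G_z'(y)=\beta F'(y),\qquad G_z(y')-G_z(y)\le\beta\big(F(y')-F(y)\big)\quad\text{for }y'\ge y .
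\end{equation}
If $z=0$, take $\beta=H'(F(y))$ and use the concavity of $H$. If $z>0$, put $a=-yF'(y)$. The first order condition in $z$ reads $(1-x)H'(F(y))\,a=24vx/y$, so $a\ge12v$. Let $\beta=H'(F(y))+24v^2/a\le2$, which gives the equality in \eqref{touch}. For $y'\ge y$ set $\Delta=F(y)-F(y')\ge0$. Convexity of $F$ gives $y'/y\ge1+\Delta/a$, hence $(y/y')^2\le1-2\Delta/a+3\Delta^2/a^2$. Therefore
$$G_z(y')-G_z(y)\le-\beta\Delta+\Big(\frac{36v^2}{a^2}-\frac14\Big)\Delta^2\le-\beta\Delta ,$$
and the claim is proved.

{\sc Step 4.} At almost every $x$, $G$ is twice differentiable, and $G_z(\cdot\oplus z)$ touches it there from above. By \eqref{shift} and Step 3, $\mathcal MG(x)\le2/x$ at such points. Let $\tilde G(x)=2\int G(x\oplus z)\rho(z)dz$, where $\rho$ is a smooth probability density with compact support in $(0,1)$, so close to $0$ that $\tilde G(0)\ge1$.

The function $\tilde G$ is $C^2$ on $[0,1]$, nonincreasing, at most $2$, zero on $[\delta,1]$, and satisfies \eqref{semi}. The singular part of $G''$ is nonpositive, so Fubini's theorem and the argument for \eqref{shift} give $\mathcal M\tilde G\le4/x$. With \eqref{minus}, we conclude that
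$$\LL\tilde G\le x\mathcal M\tilde G+C_0x|\tilde G'|+(1-x)L_-\tilde G\le C,$$
where $C$ does not depend on $\delta$. Lemma \ref{noloss} completes the proof.
\end{proof}

\end{document}
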